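\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\title{Singular points of Poisson--Nijenhuis structures\\ without analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bolsinov, Konyaev and Matveev found the normal form of a real analytic Poisson--Nijenhuis structure at a non-degenerate singular point. We prove it for smooth structures, and for structures of H\"older class $C^r$, $r>5$, with the optimal loss of one derivative. In the smooth case we also allow degenerate points: we characterise and classify the structures that are locally Turiel extensions of $\gl$-regular Nijenhuis operators.
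\end{abstract}

\section{Introduction}

A field of endomorphisms $L$ of the tangent bundle is a \emph{Nijenhuis operator} if
$$
[L\xi,L\eta]-L[L\xi,\eta]-L[\xi,L\eta]+L^2[\xi,\eta]=0
$$
for all vector fields $\xi,\eta$. It is \emph{compatible} with a symplectic form $\omega$ on $M^{2n}$ if $\widetilde\omega=\omega(L\,\cdot,\cdot)$ is skew-symmetric and closed. Compatible pairs are the Poisson--Nijenhuis structures with invertible Poisson tensor \cite{KM,MM}, and $L$ is the recursion operator of the associated bi-Hamiltonian structure. Its characteristic polynomial is a square:
$$
\det(t\,\Id-L)=h(t)^2,\qquad h(t)=t^n+h_1t^{n-1}+\dots+h_n .
$$

The basic example is the \emph{Turiel extension} \cite{T1} of a Nijenhuis operator $A$ on a manifold $Q^n$. This is the compatible pair on $T^*Q$ given by
$$
\omega=\sum_i \dd x_i\wedge \dd p_i,\qquad
L_A=\begin{pmatrix}A&0\\ S&A^\top\end{pmatrix},\qquad
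S_{ij}=\sum_k p_k\Bigl(\frac{\partial A^k_i}{\partial x_j}-\frac{\partial A^k_j}{\partial x_i}\Bigr).
$$
Its second form is $\widetilde\omega_A=-\dd\bigl(\sum p_kA^k_j\,\dd x_j\bigr)$, so the construction is independent of coordinates.

Near generic points, where the Jordan type of $L$ is locally constant, normal forms of compatible pairs go back to Magri and Morosi \cite{MM}, Gelfand and Zakharevich \cite{GZ}, and Turiel \cite{T2}. Points where the Jordan type changes are called \emph{singular}. The following theorem covers the non-degenerate ones.

\begin{Theorem}[Bolsinov, Konyaev, Matveev \cite{BKM}]\label{thm:BKM}
Let $(\omega,L)$ be a real analytic compatible pair such that $\dd\tr L,\dots,\dd\tr L^n$ are linearly independent at $\pp\in M^{2n}$. Then, in suitable coordinates near $\pp$,
\begin{equation}\label{eq:nf}
\omega=\sum_i \dd x_i\wedge \dd p_i,\qquad
L=\begin{pmatrix}A_0&0\\ S&A_0^\top\end{pmatrix},\qquad
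A_0=\begin{pmatrix}-x_1&1&&\\ \vdots&&\ddots&\\ -x_{n-1}&&&1\\ -x_n&0&\cdots&0\end{pmatrix},
\end{equation}
where $S_{j1}=-S_{1j}=p_j$ for $j\ge2$ and the other entries of $S$ vanish. In other words, $(\omega,L)$ is the Turiel extension of $A_0$.
\end{Theorem}

Under the same non-degeneracy condition, Bielawski \cite{B} described holomorphic pairs by means of transverse Hilbert schemes; see also \cite{LLD}.

The proof in \cite{BKM} reduces Theorem \ref{thm:BKM} to the linear system $\dd(A_0^*\dd U)=\Omega$ and solves it with the Cauchy--Kovalevskaya theorem. For smooth data this system is difficult precisely at singular points. When $n=2$ it is the equation
$$
U_{x_1x_1}+x_1U_{x_1x_2}+x_2U_{x_2x_2}+U_{x_2}=\Omega_{12},
$$
which changes from hyperbolic to elliptic where the eigenvalues collide. For $n\ge3$ it is also overdetermined. The existence theorems at singular points in the later papers \cite{N3,N4} likewise assume analyticity. In bi-Hamiltonian geometry this assumption can be essential: Turiel's local product theorem has a smooth counterexample \cite{T3}.

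We remove analyticity from Theorem \ref{thm:BKM} and find the optimal regularity of the normalising coordinates. We then replace the condition on the traces by one that is necessary and sufficient for a smooth pair to be the Turiel extension of a $\gl$-regular operator. The question of which pairs can be brought to Turiel's form is raised in \cite{Prob}.

\section{Statement of the main results}

Smooth means $C^\infty$. For non-integer $r$, we write $C^r$ for the H\"older class. All statements are local.

\begin{Theorem}\label{thm:1}
Let $r=\infty$, or let $r>5$ be a non-integer. Let $(\omega,L)$ be a compatible pair of class $C^r$ such that $\dd\tr L,\dots,\dd\tr L^n$ are linearly independent at $\pp\in M^{2n}$. Then $(\omega,L)$ takes the form \eqref{eq:nf} in a coordinate system of class $C^{r-1}$ near $\pp$.

For every $n$ and every such finite $r$, the exponent $r-1$ cannot be increased.
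\end{Theorem}

An operator $A$ on $Q^n$ is \emph{$\gl$-regular} at $\qq$ if it has a cyclic vector there, that is, a vector $\xi\in T_\qq Q$ for which $\xi,A\xi,\dots,A^{n-1}\xi$ are linearly independent. The operator $A_0$ is $\gl$-regular. In general, the traces of the powers of a $\gl$-regular Nijenhuis operator may be dependent, or even constant.

\begin{Theorem}\label{thm:2}
For a smooth compatible pair $(\omega,L)$ near a point $\pp\in M^{2n}$, the following conditions are equivalent.
\begin{itemize}
\item[\rm(a)] There is a function $H$ with $\dd(L^*\dd H)=0$ such that $\dd H,L^*\dd H,\dots,(L^*)^{n-1}\dd H$ are linearly independent at $\pp$.
\item[\rm(b)] There is a vector field $X$ with $\Lie_XL=0$ such that $X,LX,\dots,L^{n-1}X$ are linearly independent at $\pp$.
\item[\rm(c)] The germ of $(\omega,L)$ at $\pp$ is isomorphic to the germ, at a point of $T^*_\qq Q$, of the Turiel extension of a smooth Nijenhuis operator $A$ that is $\gl$-regular at $\qq$.
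\end{itemize}
The point in {\rm(c)} can be taken on the zero section. The germ of $A$ at $\qq$, up to diffeomorphism, is a complete invariant of the germ of $(\omega,L)$, and it is determined by $L$ alone.

If $\dd\tr L,\dots,\dd\tr L^n$ are independent on a dense set, the equation $\Lie_XL=0$ in {\rm(b)} can be replaced by the algebraic equations $X(\tr L^k)=0$, $k=1,\dots,n$.
\end{Theorem}

\begin{Remark}
Condition (a) asks for some Lenard--Magri chain with $n$ independent differentials. Theorem \ref{thm:BKM} asks this of the particular chain that starts with $H=\tr L$. Theorem \ref{thm:2} also gives a Darboux theorem: if $L$ satisfies (b), any two symplectic forms compatible with $L$ are related by a local diffeomorphism that fixes $\pp$ and preserves $L$.
\end{Remark}

\begin{Remark}
We do not classify pairs that violate (a)--(c), such as $L=(x^2+p^2)\Id$ at the origin of the plane. In Theorem \ref{thm:1}, the bound $r>5$ comes from the method. The example showing optimality has a real eigenvalue of multiplicity two, and we do not claim that $r-1$ is optimal for each Jordan type separately.
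\end{Remark}

Section \ref{sec:3} solves the equation $\dd(A^*\dd U)=\Omega$, and Section \ref{sec:4} derives the theorems. Two lemmas from analysis are proved in Appendices A and B.

\section{The cohomological equation for $\gl$-regular Nijenhuis operators}\label{sec:3}

Let $A$ be a Nijenhuis operator on $Q^n$. For a 2-form $\Omega$ put $\Omega_A=\Omega(A\,\cdot,\cdot)+\Omega(\cdot,A\,\cdot)$. We study the equation
\begin{equation}\label{eq:main}
\dd(A^*\dd U)=\Omega
\end{equation}
under the conditions
\begin{equation}\label{eq:closed}
\dd\Omega=0,\qquad \dd\Omega_A=0 .
\end{equation}
These conditions are necessary. Indeed, let $i_A$ be the derivation of the algebra of forms that vanishes on functions and equals $A^*$ on 1-forms, and let $\dd_A=i_A\dd-\dd\, i_A$. Then $\dd\dd_A+\dd_A\dd=0$ and $\dd_A^2=0$ \cite{KM}. Equation \eqref{eq:main} reads $\dd\dd_AU=\Omega$, and \eqref{eq:closed} reads $\dd\Omega=\dd_A\Omega=0$.

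The first assertion below is the smooth counterpart of \cite[Proposition 3.1]{BKM}.

\begin{Proposition}\label{prop:1}
Let $A$ be smooth and $\gl$-regular at $\qq$, and let $\Omega$ be a smooth 2-form satisfying \eqref{eq:closed}. Then \eqref{eq:main} has a smooth solution near $\qq$, with any prescribed value of $\dd U(\qq)$. If $\Omega=0$, there is a solution with a non-degenerate critical point at $\qq$.
\end{Proposition}

For $A_0$ there is an integral formula for $U$, which also works in finite smoothness.

\begin{Proposition}\label{prop:2}
Let $A=A_0$, and suppose that $A_0(x^0)$ has no simple real eigenvalue. Let $a>2$ be a non-integer, and let $\Omega\in C^a$ satisfy \eqref{eq:closed} near $x^0$. Then \eqref{eq:main} has a solution of class $C^a$ near $x^0$, and every $C^2$ solution is of class $C^a$ near $x^0$.
\end{Proposition}

Both proofs use a complex parameter $t$. We write
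$$
\chi=\det(t\,\Id-A),\qquad B=A-t\,\Id,\qquad R=B^{-1},\qquad \Omega_t=\Omega(R\,\cdot,R\,\cdot).
$$
The differential $\dd$ acts in the variables on $Q$. We shall use the following identity, valid for every Nijenhuis operator \cite{N1}:
\begin{equation}\label{eq:chi}
B^*\dd\chi=\chi\,\dd\tr A .
\end{equation}

\begin{Lemma}\label{lem:closed}
For any Nijenhuis operator $A$, conditions \eqref{eq:closed} imply $\dd\Omega_t=0$ wherever $\chi\ne0$.
\end{Lemma}

\begin{proof}
Let $B^*$ act on forms by substituting $B$ in all arguments. Since $B$ is Nijenhuis, $\dd_B^2=0$. Hence $\dd_BB^*=B^*\dd$ on functions and on their differentials, and therefore on all forms. Thus $B^*\dd\Omega_t=\dd_B\Omega=\dd_A\Omega-t\,\dd\Omega=0$.
\end{proof}

To prove Proposition \ref{prop:1}, we solve a determined system on a two-dimensional plane and then transport the solution along real vector fields. The first step is the following lemma. In it, a \emph{polynomial} is a polynomial in $t$ whose coefficients are smooth real functions of $(s,y)$ near $0\in\R^2$.

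\begin{Lemma}\label{lem:plane}
Let $\chi,b,\kappa,c,f$ be polynomials, with $\chi$ monic of degree $n$. Put $X=\partial_s-b\,\partial_y$, and assume that
$$
b(0,0,t)=t,\qquad X\chi=\kappa\chi .
$$
Then there is a polynomial $v$ of degree less than $n$ such that $Xv+cv-f$ is divisible by $\chi$ near the origin. The values of $v$ and $\partial_yv$ at $s=y=0$ can be prescribed.
\end{Lemma}

We prove this lemma in Appendix A.

\begin{proof}[Proof of Proposition \ref{prop:1}]
The case $n=1$ is trivial, so let $n\ge2$.

\emph{Step 1: a system for one function.} Choose coordinates centred at $\qq$ such that $\partial_k=A^{k-1}\partial_1$ at $\qq$. Near $\qq$ we have $\partial_k=b_k(x,A)\partial_1$ for unique real polynomials $b_k(x,t)$ of degree less than $n$ in $t$. Here $b_1=1$ and $b_2(0,t)=t$. Put
$$
\mu=\sum_{k=1}^n b_k\,\dd x_k,\qquad X_k=\partial_k-b_k\partial_1\quad(k=2,\dots,n),
$$
so that $\mu(\partial_1)=1$ and $\mu(X_k)=0$. Since $b_k(x,A)-b_k(x,t)\Id$ is divisible by $B$, we have $X_k=B\zeta_k$ with vector fields $\zeta_k$ polynomial in $t$. We claim that
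\begin{equation}\label{eq:Xk}
X_k\chi=\kappa_k\chi,\qquad [X_j,X_k]=\chi\,m_{jk}\,\partial_1
\end{equation}
for some polynomials $\kappa_k,m_{jk}$. The first identity follows from \eqref{eq:chi}. For the second, note that $\mu(g(A)\partial_1)$ is the remainder of $g(t)$ modulo $\chi$, for every polynomial $g$. Hence $B^*\mu$ is divisible by $\chi$. The field $[X_j,X_k]$ is a multiple of $\partial_1$, and by the Nijenhuis identity it is the image under $B$ of a field polynomial in $t$. Applying $\mu$ proves the claim.

Fix a closed disc $D\subset\C$ whose interior contains the spectrum of $A(\qq)$. Let $V$ be a neighbourhood of $\qq$, to be shrunk finitely many times. We work with functions and forms on the dense open subset $\{\chi\ne0\}$ of $V\times D$. We call them \emph{regular} if they extend smoothly to $V\times D$, and we write $\equiv$ for equality up to a regular term. Let $\mathcal M$ be the space of complex functions $u$ for which $\chi u$ is regular. Define
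$$
P_ku=\operatorname{div}(uX_k)=X_ku-(\partial_1b_k)u,\qquad
f_k=\Omega_t(X_k,\partial_1)=\Omega(\zeta_k,R\partial_1)\in\mathcal M,
$$
and put $P_0=X_0=\partial/\partial\bar t$, $f_0=0$. By \eqref{eq:Xk}, the operators $P_k$ preserve $\mathcal M$. Moreover,
\begin{equation}\label{eq:compat}
[P_j,P_k]u\equiv0\quad(u\in\mathcal M),\qquad P_jf_k\equiv P_kf_j .
\end{equation}
This is clear if one index is $0$. For $j,k\ge2$, the first relation follows from $[P_j,P_k]u=\operatorname{div}(u[X_j,X_k])$ and \eqref{eq:Xk}. The second is the identity $\dd\Omega_t(X_j,X_k,\partial_1)=0$, because $[X_k,\partial_1]=(\partial_1b_k)\partial_1$ and $\Omega_t(X_j,X_k)=\Omega(\zeta_j,\zeta_k)$ is regular.

We shall find $u\in\mathcal M$ with
\begin{equation}\label{eq:sys}
P_ju\equiv f_j,\qquad j=0,2,3,\dots,n .
\end{equation}
Since $\dd(u\mu)(X_k,\partial_1)=P_ku$ and $\dd(u\mu)(X_j,X_k)=-u\chi m_{jk}\equiv0$, such a function satisfies
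\begin{equation}\label{eq:umu}
\dd(u\mu)\equiv\Omega_t .
\end{equation}

\emph{Step 2: solving the system.} Let $V_k=V\cap\{x_{k+1}=\dots=x_n=0\}$. We solve the equations \eqref{eq:sys} with $j\le k$ on $V_k\times D$, by induction on $k$. For $k=2$ take $u=v/\chi$, where $v$ is given by Lemma \ref{lem:plane} with
$$
(s,y)=(x_2,x_1),\qquad b=b_2,\qquad c=-\kappa_2-\partial_1b_2,\qquad f=\chi f_2 .
$$

Let $k\ge3$. As $b_j$ is a real polynomial, $\im b_j/\im t$ is smooth. For $j=2$ this quotient equals $1$ at $x=0$. So $\beta=\im b_k/\im b_2$ is smooth and real on $V\times D$, and
$$
Z=X_k-\beta X_2
$$
is a \emph{real} vector field. It is tangent to $V_k\times D$ and transversal to $V_{k-1}\times D$. Extend $u$ from $V_{k-1}\times D$ by solving
$$
(P_k-\beta P_2)u=f_k-\beta f_2 .
$$
By \eqref{eq:Xk}, this is a linear ordinary differential equation for $\chi u$ along $Z$, with smooth coefficients and smooth right-hand side. Thus $\chi u$ is smooth on $V_k\times D$.

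The errors $e_j=P_ju-f_j$ satisfy $e_k=\beta e_2$ and, by \eqref{eq:compat}, $P_ie_j\equiv P_je_i$. Therefore
$$
(P_k-\beta P_2)e_j\equiv P_j(\beta e_2)-\beta P_je_2=(X_j\beta)\,e_2 .
$$
So the vector $e=(e_0,e_2,\dots,e_{k-1})$ solves an inhomogeneous linear system along $Z$ with smooth coefficients and right-hand side. Its initial value on $V_{k-1}\times D$ is regular by the induction hypothesis. Let $e'$ be the smooth solution with the same initial value. By \eqref{eq:Xk}, the smooth function $\chi(e-e')$ solves a homogeneous linear system along $Z$ with smooth coefficients and zero initial value. Hence $e=e'$ is regular, and so is $e_k$. This completes the induction.

\emph{Step 3: recovering $U$.} Here we follow the idea of Nirenberg's proof of the preparation theorem \cite{Ni}. Since $\partial_{\bar t}u$ is regular, the Cauchy transform in $t$ gives a smooth $u'$ with $\partial_{\bar t}u'=\partial_{\bar t}u$. The function $\chi(u-u')$ is smooth, and holomorphic in $t$. Weierstrass division by $\chi$, which is given by Cauchy integrals over $\partial D$, yields $u\equiv v/\chi$ over the interior of $D$. Here $v$ is a polynomial of degree less than $n$ with smooth complex coefficients. On $V_2$ it is the polynomial chosen in Step 2.

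The coefficients of the polynomial $\chi R\partial_1$ form a frame, since $\partial_1$ is cyclic. Hence there is a unique complex 1-form $\alpha$ on $V$, independent of $t$, with $\alpha(R\partial_1)=v/\chi$. As $\alpha(RX_k)=\alpha(\zeta_k)$ is regular, we have $R^*\alpha\equiv u\mu$. By \eqref{eq:umu}, the form $\dd(R^*\alpha)-\Omega_t$ has no poles in $t$. It is rational in $t$ and vanishes at infinity, so it is zero. The expansion $R=-t^{-1}\Id-t^{-2}A-\cdots$ gives
$$
\dd\alpha=0,\qquad -\dd(A^*\alpha)=\Omega .
$$
A primitive $U$ of $-\re\alpha$ therefore solves \eqref{eq:main}.

By the last assertion of Lemma \ref{lem:plane}, we can prescribe $\dd U$ and $\dd(\partial_1U)$ at $\qq$. If $\Omega=0$, choose $\dd U(\qq)=0$ and let $\dd(\partial_1U)(\qq)$ be cyclic for $A^*$. By \eqref{eq:main}, the Hessian $G$ of $U$ at $\qq$ satisfies $GA=A^\top G$. So the covectors $GA^k\partial_1=(A^\top)^kG\partial_1$ span $T^*_\qq Q$, and $G$ is non-degenerate.
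\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:2}]
Identify a point $x\in\R^n$ with the polynomial $x(\tau)=\tau^n+x_1\tau^{n-1}+\dots+x_n$, and a tangent vector $\xi$ with $\xi_1\tau^{n-1}+\dots+\xi_n$. At the point $x$ we then have
$$
\chi=x(t),\qquad B_x\xi=(\tau-t)\xi-\xi_1x .
$$
Let $\ell=\dd\chi/\chi$, so that $\ell(\xi)=\xi(t)/x(t)$. Setting $\tau=t$ in the formula for $B_x$ gives $\ell=-R^*\dd x_1$.

Let $\lambda$ be a root of $x^0$. By hypothesis, $x^0=(\tau-\lambda)(\tau-\bar\lambda)q$ for a real polynomial $q$. For $t$ near $\lambda$ put
$$
m=(\tau-\bar t)\,q,\qquad o(t)=(\tau-t)\,m .
$$
Thus $o(t)$ is a \emph{real} point near $x^0$ that has $t$ as a root. Let $\Omega$ be defined on a ball $V$ about $x^0$. Let $D$ be a union of small disjoint closed discs about the roots of $x^0$, with $o(D)\subset V$. We let $x$ range over a smaller ball, on which all roots of $x$ lie in the interior of $D$.

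\emph{Existence.} We apply the Poincar\'e homotopy with the moving centre $o(t)$. Put $\gamma=o+s(x-o)$ for $0<s\le1$. Then $\gamma(t)=s\,x(t)$, so $R_\gamma$ is defined whenever $R_x$ is. Applying $B_\gamma$, one checks that
$$
R_\gamma\,\partial_s\gamma=-\frac ms,\qquad
R_\gamma\,\partial_{\bar t}\gamma=-(1-s)q,\qquad
R_\gamma(s\xi)=sR_x\xi-(1-s)\ell(\xi)\,m .
$$
Regard $\Omega_t$ as a form in the variables $(x,t)$, and let $\Theta$ be its pull-back under $(s,x,t)\mapsto(\gamma,t)$. With $\theta(x)=\Omega|_x(m,q)=\Omega|_x(\tau q,q)$, we obtain
$$
\Theta(\partial_s,\xi)=-\Omega|_\gamma(m,R_x\xi),\qquad
\Theta(\partial_s,\partial_{\bar t})=\frac{1-s}{s}\,\theta(\gamma).
$$
As $s\to0$, we have $\Theta(\xi,\eta)\to0$ and $\Theta(\partial_{\bar t},\xi)\to-\theta(o)\ell(\xi)$. At $s=1$ these components equal $\Omega_t(\xi,\eta)$ and $0$. Define
$$
\alpha_t=-\int_0^1\Omega|_\gamma(m,\cdot)\,\dd s,\qquad
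\phi_t=\int_0^1\frac{1-s}{s}\bigl(\theta(\gamma)-\theta(o)\bigr)\dd s .
$$
Both are of class $C^a$ in $x$, uniformly in $t$, and $\alpha_t$ is $C^1$ in $(x,t)$.

The form $\Omega_t$ is holomorphic in $t$, so by Lemma \ref{lem:closed} the form $\Theta$ is closed modulo $\dd t$. Evaluate this on $(\partial_s,\xi,\eta)$ and on $(\partial_s,\partial_{\bar t},\xi)$, and integrate in $s$. Where $\chi\ne0$, we get
$$
\dd(R^*\alpha_t)=\Omega_t,\qquad \partial_{\bar t}(R^*\alpha_t)=\dd\phi_t+\theta(o(t))\,\ell .
$$
Choose $g\in C^1(D)$ with $\partial_{\bar t}g=\theta(o(t))$, and put $\beta_t=R^*\alpha_t-g\ell=R^*(\alpha_t+g\,\dd x_1)$. Then $\dd\beta_t=\Omega_t$. The form $B^*\beta_t$ is $C^1$ for all $t\in D$, and $\partial_{\bar t}(B^*\beta_t)=B^*\dd\phi_t$. For $j=0,1$ let
$$
\beta^{(j)}=\frac1{2\pi\ii}\oint_{\partial D}t^j\beta_t\,\dd t,\qquad
\phi^{(j)}=\frac1\pi\iint_D t^j\phi_t\;\dd\re t\;\dd\im t .
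$$
Stokes' formula for $B^*\beta_t$ gives
$$
A^*\beta^{(0)}-\beta^{(1)}=A^*\dd\phi^{(0)}-\dd\phi^{(1)} .
$$
All poles of $\Omega_t$ lie inside $D$, and $\Omega_t=t^{-2}\Omega+O(t^{-3})$ at infinity. Hence $\dd\beta^{(0)}=0$ and $\dd\beta^{(1)}=\Omega$. Write $\beta^{(0)}=\dd F$. Then $U=\re(F-\phi^{(0)})$ is a $C^a$ solution of \eqref{eq:main}.

\emph{Regularity.} It suffices to show that every $U\in C^2(V)$ with $\dd(A^*\dd U)=0$ is real analytic near $x^0$. The equation says that, for all $\xi,\eta$,
$$
U''(\xi,B\eta)-U''(\eta,B\xi)+\dd U(\xi_1\eta-\eta_1\xi)=0,
$$
where $U''$ is the Hessian. Let $t$ be a root of $x$, and take $\xi=x/(\tau-t)$ and $\deg\eta\le n-2$. Then $B\xi=0$, and we get
$$
U''\bigl(\xi,(\tau-t)\eta\bigr)+\dd U(\eta)=0 .
$$
The left-hand side is the derivative of $\dd U|_x\bigl(x/(\tau-t)\bigr)$ when $x$ varies by $(\tau-t)\eta$ and $t$ is fixed. Both $x-o(t)$ and $\partial_{\bar t}\,o(t)$ are variations of this form. So $g_0(t)=\dd U|_{o(t)}(m)$ is holomorphic, and $\dd U|_x\bigl(x/(\tau-t)\bigr)=g_0(t)$ for each root $t$ of $x$. It follows that
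$$
\dd U=\frac1{2\pi\ii}\oint_{\partial D}g_0(t)\,\ell\;\dd t .
$$
Indeed, if $x$ has simple roots $\lambda_i$, the two sides agree on the basis $x/(\tau-\lambda_i)$, and such points $x$ are dense. The right-hand side is real analytic in $x$.
\end{proof}

\section{Proof of the main theorems}\label{sec:4}

The reduction to equation \eqref{eq:main} is due to \cite{BKM}. We need it for a general base operator and with a count of derivatives. Let $r$ be as in Theorem \ref{thm:1}.

\begin{Lemma}\label{lem:red}
Let $(\omega,L)$ be a compatible pair of class $C^r$. Let $\pi:M\to Q$ be a $C^r$ submersion with Lagrangian fibres such that $\dd\pi\circ L=A\circ\dd\pi$ for a smooth Nijenhuis operator $A$. Then there are canonical coordinates $(x,p)$ of class $C^{r-1}$, with $x=\pi$ and $p(\pp)=0$, in which
$$
\widetilde\omega=\widetilde\omega_A+\pi^*\Omega .
$$
Here $\Omega$ is a 2-form of class $C^{r-1}$ on $Q$ satisfying \eqref{eq:closed}. If $U\in C^3$ solves \eqref{eq:main}, then $(\omega,L)$ is the Turiel extension of $A$ in the coordinates $(x,\,p-\partial U/\partial x)$.
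\end{Lemma}

\begin{proof}
Moser's proof of the Darboux theorem gives a $C^r$ Darboux chart. So $\pi$ has a Lagrangian section $\sigma$ of class $C^r$ through $\pp$. The Hamiltonian fields of $x_1,\dots,x_n$ commute and are of class $C^{r-1}$. Their flow times, measured from $\sigma$ and taken with the appropriate sign, are conjugate momenta $p_i$ of class $C^{r-1}$.

The operator $N=L-L_A$ takes vertical values. Hence the 2-form $\widetilde\omega-\widetilde\omega_A=\omega(N\,\cdot,\cdot)$ vanishes when one argument is vertical; in particular $N^2=0$. Being closed, this form equals $\pi^*\Omega$, where $\Omega=\sigma^*\widetilde\omega$ is closed and of class $C^{r-1}$. Next,
$$
\omega(L^2\,\cdot,\cdot)=\omega(L_A^2\,\cdot,\cdot)+\pi^*\Omega_A .
$$
The left-hand side is closed: apply Lemma \ref{lem:closed} to $L$ and $\omega$, and expand at $t=\infty$. The zero section is Lagrangian and $L_A$-invariant, so restricting to it gives $\dd\Omega_A=0$.

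Finally, in the new canonical coordinates the Turiel form is $\widetilde\omega_A+\pi^*\dd(A^*\dd U)=\widetilde\omega$.
\end{proof}

We record two facts about an arbitrary compatible pair. First, $\omega(L^jX,L^kX)=\omega(L^{j+k}X,X)=0$ for every vector $X$. So if $X,\dots,L^{n-1}X$ are independent, their span is Lagrangian and $L$-invariant. Second, identity \eqref{eq:chi} for $L$ gives $(L^*-t)\,\dd h(t)=-h(t)\,\dd h_1$. With $h_{n+1}=0$ and $\mathbf h=(h_1,\dots,h_n)$, this means
\begin{equation}\label{eq:h}
L^*\dd h_i=\dd h_{i+1}-h_i\,\dd h_1,\qquad\text{that is,}\qquad \dd\mathbf h\circ L=A_0\circ\dd\mathbf h .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:2}]
(a)$\Rightarrow$(b). Define $X$ by $\omega(X,\cdot)=\dd H$. Then $\omega(L^kX,\cdot)=(L^*)^k\dd H$. In particular $\widetilde\omega(X,\cdot)$ is closed, so $X$ preserves $\omega$, $\widetilde\omega$ and $L$.

(b)$\Rightarrow$(c). The Nijenhuis identity can be written as $\Lie_{L\xi}L=L\,\Lie_\xi L$. So the fields $L^kX$ preserve $L$, and therefore they commute. They span an $L$-invariant Lagrangian foliation $\mathcal F$, and $L$ descends to a Nijenhuis operator $A$ on the local leaf space $Q$. The form $\omega$ identifies $A$ with the transpose of $L|_{T\mathcal F}$, which has the cyclic vector $X$. Thus $A$ is $\gl$-regular. Now apply Lemma \ref{lem:red} and Proposition \ref{prop:1}. Choosing $\dd U(\qq)=0$ puts $\pp$ on the zero section.

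(c)$\Rightarrow$(a). By Proposition \ref{prop:1}, there is a function $U$ with $\dd(A^*\dd U)=0$ such that $\dd U(\qq)$ is cyclic for $A^*$. Let $H$ be its pull-back to $T^*Q$.

\emph{The invariant.} Since $\pp$ can be put on the zero section without changing $A$ (translate by $\dd U$, with $\dd(A^*\dd U)=0$), the germ of $A$ determines the germ of $(\omega,L)$.

Conversely, identify $(M,\pp)$ with $(T^*Q,(\qq,0))$. Suppose that $L$, with the same or another compatible symplectic form, is also the Turiel extension of a $\gl$-regular operator $A'$, with projection $\pi':M\to Q'$. Take a solution of $\dd(A^*\dd U)=0$ with a non-degenerate critical point at $\qq$ and Hessian $G$. For $c\in\R$, both $\omega$ and $\widetilde\omega$ vanish on the graph $N_c$ of $c\,\dd U$. So $N_c$ is $L$-invariant, it passes through $\pp$, and $L|_{N_c}$ is isomorphic to $A$. It remains to find $c$ for which $\pi'|_{N_c}$ is a local diffeomorphism at $\pp$.

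The differential of this map is $K_0+cK_1$, where $K_0\xi=\dd\pi'(\xi,0)$ and $K_1\xi=\dd\pi'(0,G\xi)$. Both maps intertwine $A(\qq)$ with $A'(\pi'(\pp))$, and their images together span the tangent space of $Q'$. The two operators are $\gl$-regular with the same characteristic polynomial, so we may identify them. Then $K_0$ and $K_1$ are polynomials in $A(\qq)$ with no common zero on its spectrum. Hence $K_0+cK_1$ is invertible for all but finitely many $c$.

\emph{The algebraic criterion.} If $\Lie_XL=0$, then $X$ annihilates the traces. Conversely, suppose that $X$ annihilates them and that $X,\dots,L^{n-1}X$ are independent. These fields span an $L$-invariant Lagrangian distribution $\mathcal D$. By \eqref{eq:h}, $\mathcal D\subset\ker\dd\mathbf h$, with equality on a dense open set. On that set $\mathcal D$ is involutive, and $\Lie_ZL$ takes values in $\mathcal D$ for every section $Z$ of $\mathcal D$. By continuity both properties hold everywhere. So $L$ descends to the leaf space, and we conclude as in (b)$\Rightarrow$(c).
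\end{proof}

In finite smoothness the same scheme loses two derivatives. The following lemma, proved in Appendix B, recovers one of them. We denote the pair \eqref{eq:nf} on $T^*\R^n$ by $(\omega^0,L^0)$.

\begin{Lemma}\label{lem:gain}
Let $r>5$ be a non-integer and let $(\omega,L)$ be of class $C^r$. Let $\Psi$ be a local diffeomorphism of class $C^{r-2}$, defined near $(x^0,0)\in T^*\R^n$, with $\Psi^*\omega=\omega^0$ and $\Psi^*L=L^0$. If $A_0(x^0)$ has no simple real eigenvalue, then $\Psi$ is of class $C^{r-1}$ near $(x^0,0)$.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{thm:1}]
The hypothesis says that $\mathbf h$ is a submersion at $\pp$. By \eqref{eq:h}, the forms $\dd h_i$ span the same space as the forms $(L^*)^k\dd h_1$, $0\le k<n$. So the fibres of $\mathbf h$ are Lagrangian, and Lemma \ref{lem:red} applies with $\pi=\mathbf h$ and $A=A_0$. For $r=\infty$, Proposition \ref{prop:1} completes the proof. Let $r$ be finite.

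If $n=1$, then $\Omega=0$ and Lemma \ref{lem:red} already gives the result.

Suppose that $h(t)$ has no simple real root at $\pp$. Proposition \ref{prop:2} gives a solution $U\in C^{r-1}$ of \eqref{eq:main}. The functions $\tr A_0^k$, $k=1,\dots,n$, solve the homogeneous equation and have independent differentials. Adding a linear combination of them, we make $\dd U$ vanish at $x^0=\mathbf h(\pp)$. Lemma \ref{lem:red} now gives normalising coordinates of class $C^{r-2}$ in which $\pp=(x^0,0)$. By Lemma \ref{lem:gain} they are of class $C^{r-1}$.

In general, factor $h(t)$ at $\pp$ into linear factors for the simple real roots and one remaining factor. By the splitting theorem \cite[Theorem 3.1]{N1}, a coprime factorisation of the characteristic polynomial makes $(M,L)$ a local direct product. The factors are tangent to the corresponding sums of generalised eigenspaces. These distributions are of class $C^r$, so the Frobenius theorem gives a product decomposition of class $C^r$. The leaves through $\pp$, being tangent to $C^r$ distributions, are $C^{r+1}$ submanifolds. Hence the restrictions of $\omega$ and $L$ to them are of class $C^r$. The factors are $\omega$-orthogonal and $\dd\omega=0$, so $\omega$ splits as well.

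Near a tuple of coprime monic polynomials, multiplication is a local diffeomorphism onto the space of monic polynomials of degree $n$. So each factor satisfies the hypothesis of the theorem and falls under one of the two cases above. Moreover, $A_0(x)$ is multiplication by $\tau$ modulo $x(\tau)$. Therefore this diffeomorphism takes the direct sum of the operators $A_0$ of the factors to $A_0$. Its cotangent lift takes the product of the normal forms to \eqref{eq:nf}.

\emph{Optimality.} On $\R^2(u,v)$ take $\omega=\dd u\wedge\dd v$ and $L=-\varphi(u)\Id$, where $\varphi(u)=u+|u|^r$. Form the product with the pair \eqref{eq:nf} of dimension $2n-2$, near a point where $0$ is not an eigenvalue. The resulting pair is of class $C^r$ and satisfies the hypothesis at $u=v=0$.

Suppose that it has normalising coordinates of class $C^\rho$ with $r-1<\rho<r$. Compose them with the inverse of the cotangent lift above. This gives a $C^\rho$ momentum $P$ conjugate to $\varphi(u)$, so that $\varphi'(u)\,\partial P/\partial v=1$. Then $v/\varphi'(u)=P-P|_{v=0}$ is of class $C^\rho$. This is impossible, because $\varphi'\notin C^\rho$ near $0$.
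\end{proof}

\section{Appendix A: Proof of Lemma \ref{lem:plane}}

We prove an estimate for the transposed operator and conclude by duality. The estimate holds because, for fixed $t$, the function $\im b$ does not change sign. This is the mechanism behind the solvability condition of Nirenberg and Treves \cite{NT}.

\medskip
\emph{Step 1: the transposed operator.} Identify polynomials of degree less than $n$ with their coefficient vectors. Let $\mathcal Pv$ be the remainder of $Xv+cv$ modulo $\chi$. Then $\mathcal P$ is the sum of $\partial_s$ and a matrix differential operator of first order in $y$. Consider the pairing
$$
\langle v,w\rangle=\iint\Bigl(\frac1{2\pi\ii}\oint\frac{vw}{\chi}\,\dd t\Bigr)\dd s\,\dd y,
$$
where the contour encloses all roots of $\chi$. The bilinear form in parentheses has a smooth real matrix of determinant $\pm1$. Since $X\chi=\kappa\chi$, integration by parts gives $\langle\mathcal Pv,w\rangle=-\langle v,\mathcal P'w\rangle$. Here $\mathcal P'$ is defined like $\mathcal P$, with $c$ replaced by $c'=-c-\kappa-\partial_yb$.

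Let $\mathcal H^m=L^2(\R_s;H^m(\R_y))^n$, with norm $\|\cdot\|_m$, and let $\Sigma=[-\eps,\eps]^2$. In Steps 2--4 we find $\eps_0>0$ with the following property. If $\eps\le\eps_0$, $M,N\ge0$ are integers, $w\in\mathcal H^{-M}$ is supported in $\Sigma$, and $g=\mathcal P'w\in\mathcal H^{-N}$, then $w\in\mathcal H^{-N-n-2}$ and
\begin{equation}\label{eq:est}
\|w\|_{-N-n-2}\le C\eps\bigl(\|g\|_{-N}+\|w\|_{-M}\bigr).
\end{equation}
Here and in Steps 2--4, constants may depend on $M$ and $N$, but not on $\eps$ or $w$.

The equation $\mathcal P'w=g$ shows that $s\mapsto w(s)$ is absolutely continuous with values in some Sobolev space. In particular $w(\pm\eps)=0$. Put
$$
\nu(s)=\|w(s)\|_{H^{-M}},\qquad I_w=\int\nu(s)\,\dd s,\qquad I_g=\int\|g(s)\|_{H^{-N}}\,\dd s .
$$

\emph{Step 2: the Cauchy transform.} Cut off the coefficients of $b$, $\kappa$, $c'$ and $\chi-t^n$ away from the origin. Extend each such coefficient $\phi(s,y)$ almost analytically in $y$. That is, choose an extension $\phi(s,z)\in C_c^\infty(\R\times\C)$ for which $\partial_{\bar z}\phi$ vanishes to infinite order on $\{\im z=0\}$. Choose $t_0$ so that all roots of the extended $\chi$ satisfy $|t|\le t_0-1$; from now on $|t|\le t_0$. Fix $0<a\le1/2$ so small that, for real $|s|,|y|\le3a$, the coefficients are unchanged and
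$$
X\chi=\kappa\chi,\qquad \tfrac12\le\frac{\im b(s,y,t)}{\im t}\le2 .
$$

For a distribution $u$ supported in $[-a,a]$, let $\mathcal Cu(z)$ be its value on the function $y\mapsto(y-z)^{-1}$. For bounded non-real $z$ and integers $m\ge0$,
\begin{equation}\label{eq:cauchy}
|\mathcal Cu(z)|\le C|\im z|^{-m-1}\|u\|_{H^{-m}},\qquad
|\mathcal C(\phi u)(z)-\phi(s,z)\,\mathcal Cu(z)|\le C\|u\|_{H^{-m}} .
\end{equation}
The first bound is clear. For the second, write
$$
\frac{\phi(s,y)-\phi(s,z)}{y-z}=\int_0^1\partial_z\phi\,\dd\vartheta+\frac{y-\bar z}{y-z}\int_0^1\partial_{\bar z}\phi\,\dd\vartheta,
$$
with the integrands evaluated at $z+\vartheta(y-z)$. The last integral and all its $y$-derivatives are $O(|\im z|^\infty)$. So the quotient is bounded in every $C^m$ norm in $y$, uniformly in $s$ and $z$.

Let $\eps<a$. We have $Xw+c'w=g+\chi q$, where the quotient $q$ depends only on $w$ and $\partial_yw$. Hence $\|q(s)\|_{H^{-M-1}}\le C\nu(s)$. Put $\Phi=\mathcal Cw$ and $\Gamma=\mathcal Cq$. These are polynomial in $t$ and holomorphic in $z$. By \eqref{eq:cauchy}, for almost every $s$,
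\begin{equation}\label{eq:Phi}
(\partial_s-b\,\partial_z+c')\Phi=\mathcal Cg+\chi\Gamma+O(\nu(s)),\qquad
|\Gamma|+|\partial_z\Gamma|\le C|\im z|^{-M-3}\nu(s).
\end{equation}

\emph{Step 3: complex characteristics.} Fix $|s_0|\le\eps$, and fix $z_0$ with $|\re z_0|\le2a$ and $0<\delta=\im z_0\le a$. Let $z(s)$ solve
$$
\frac{\dd z}{\dd s}=-b(s,z,t),\qquad z(s_0)=z_0,
$$
and put $\eta(s)=\im z(s)$. If $\eps_0$ is small, then $|\re z|\le3a$ and $|\eta|\le1$ for $|s|\le\eps$.

Suppose that $\im t\le\delta$. Since $\im b(s,z,t)=\im b(s,\re z,t)+O(|\eta|)$, we have $\dd\eta/\dd s\ge-2\delta-C_0|\eta|$, where $C_0$ depends only on $b$ and $t_0$. This is at least $-(4+C_0)\eta$ as long as $\eta\ge\delta/2$. Choosing $\eps_0$ with $e^{-2\eps_0(4+C_0)}>1/2$, we obtain
\begin{equation}\label{eq:mono}
\eta(s)\ge\delta/2,\qquad \eta(s')\le2\eta(s)\qquad(s_0\le s'\le s\le\eps).
\end{equation}

The function $\partial_s\chi-b\,\partial_z\chi-\kappa\chi$ is almost analytic and vanishes for real $z\in[-3a,3a]$, so it is $O(|\im z|^\infty)$ in our region. Along the characteristic we therefore have
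$$
\frac{\dd\chi}{\dd s}=\kappa\chi+O(\eta^\infty),\qquad
\frac{\dd}{\dd s}\,\partial_{\bar t}z=-\partial_zb\;\partial_{\bar t}z+O(\eta^\infty).
$$
Write $\chi_0(t)=\chi(s_0,z_0,t)$. Integrating and using \eqref{eq:mono}, we get
\begin{equation}\label{eq:along}
\chi(s,z(s),t)=\chi_0(t)\exp\Bigl(\int_{s_0}^s\kappa\Bigr)+O(\eta(s)^\infty),\qquad
\partial_{\bar t}z(s)=O(\eta(s)^\infty).
\end{equation}
Now integrate \eqref{eq:Phi} along the characteristic from $s_0$ to $\eps$, where $\Phi=0$. The result is
\begin{equation}\label{eq:dec}
\Phi(s_0,z_0,t)=G_1(t)+\chi_0(t)G_2(t),\qquad
|G_1|\le C(\delta^{-N-1}I_g+I_w),\qquad |\partial_{\bar t}G_2|\le CI_w,
\end{equation}
where
$$
G_2(t)=-\int_{s_0}^{\eps}\exp\Bigl(\int_{s_0}^s(c'+\kappa)\Bigr)\,\Gamma(s,z(s),t)\,\dd s .
$$
In both bounds, the factors $O(\eta(s)^\infty)$ from \eqref{eq:along} absorb the negative power of $\eta(s)$ in \eqref{eq:Phi}. The $\bar t$-derivative of the exponential is also $O(\eta(s)^\infty)$, by \eqref{eq:mono}, \eqref{eq:along} and almost analyticity.

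For $\im t\ge-\delta$ we integrate backwards, from $s_0$ to $-\eps$. This gives a second decomposition of the form \eqref{eq:dec}, valid for these $t$.

\medskip
\emph{Step 4: division by $\chi_0$.} Take the union of the open discs of radius $\delta/(2n)$ about the roots of $\chi_0$. Each component $W$ has diameter at most $\delta$, so one of the two decompositions \eqref{eq:dec} holds on all of $\overline W$. The boundary $\partial W$ has length at most $\pi\delta$, and $|\chi_0|\ge(\delta/2n)^n$ on it. Applying Stokes' formula to the term with $G_2$, we obtain
$$
\Bigl|\oint_{\partial W}\frac{t^k\,\Phi(s_0,z_0,t)}{\chi_0(t)}\,\dd t\Bigr|\le C\delta^{-N-n}(I_g+I_w),\qquad k=0,\dots,n-1 .
$$
Summing over $W$ bounds the first $n$ coefficients of the expansion of $\Phi/\chi_0$ at infinity. Multiplying by $\chi_0$, we see that the coefficients of $\Phi(s_0,z_0,\cdot)$ obey the same bound. As $w$ is real, this also holds for $\im z_0=-\delta$.

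A holomorphic function bounded by $\Lambda|\im z|^{-m}$ has boundary values that are distributions of order $m+1$, with bound $C\Lambda$ \cite[Theorem 3.1.11 and its proof]{Ho}. The jump of $\Phi(s_0,\cdot)$ across the real axis is $2\pi\ii\,w(s_0)$. Hence
$$
\sup_{s_0}\|w(s_0)\|_{H^{-N-n-2}}\le C(I_g+I_w),
$$
and \eqref{eq:est} follows from the Cauchy--Schwarz inequality on $[-\eps,\eps]$.

\medskip
\emph{Step 5: duality.} Fix $\eps$ so small that $C\eps<1$ for the constant in \eqref{eq:est} with $N=0$, $M=n+2$. Suppose that $w\in\mathcal H^{-M}$, for some $M$, is supported in $\Sigma$ and satisfies $\mathcal P'w=0$. Then \eqref{eq:est} gives first $w\in\mathcal H^{-n-2}$ and then $w=0$. It follows that \eqref{eq:est} improves to
\begin{equation}\label{eq:est2}
\|w\|_{-N-n-2}\le C_N\|\mathcal P'w\|_{-N}.
\end{equation}
Otherwise there would be $w_j$ supported in $\Sigma$ with $\|w_j\|_{-N-n-2}=1$ and $\|\mathcal P'w_j\|_{-N}\to0$. The derivatives $\partial_sw_j$ are bounded in $\mathcal H^{-N-n-3}$, so by the Aubin--Lions lemma a subsequence of $w_j$ converges in that space. The limit is annihilated by $\mathcal P'$, hence is zero. This contradicts \eqref{eq:est} with $M=N+n+3$.

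Let $I=[-\eps,\eps]$, and consider the Fr\'echet spaces
$$
F=\bigcap_m L^2(I;H^m(I))^n,\qquad E=\{v\in F:\ \mathcal Pv\in F\},
$$
the second with the graph topology. We keep the notation $\|\cdot\|_m$ for the norms of $F$. The dual $F'$ consists of the elements of $\bigcup_M\mathcal H^{-M}$ supported in $\Sigma$. A continuous linear map of Fr\'echet spaces is onto if, under its transpose, preimages of equicontinuous sets are equicontinuous \cite[26.1]{MV}. So let $w\in F'$ satisfy
$$
|\langle\mathcal Pv,w\rangle|\le\|v\|_N+\|\mathcal Pv\|_N\qquad(v\in E).
$$
By the Hahn--Banach theorem, $\langle\mathcal Pv,w\rangle=\langle v,g\rangle+\langle\mathcal Pv,w_1\rangle$. Here $g,w_1\in\mathcal H^{-N}$ are supported in $\Sigma$, with norms bounded independently of $w$. Thus $\mathcal P'(w-w_1)=-g$, and \eqref{eq:est2} bounds $\|w\|_{-N-n-2}$. Therefore $\mathcal P:E\to F$ is onto. If $v\in E$ and $\mathcal Pv$ is smooth, then $v$ is smooth, because the equation expresses $\partial_sv$ through $y$-derivatives. This proves the first assertion of the lemma.

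For the second, reduce $f$ modulo $\chi$. The values $(v,\partial_yv)(0,0)$ of germs of solutions form an affine subspace of $\R^{2n}$, so it suffices to show that they are dense. Any given value is attained by a formal power series solution. By Borel's lemma it is attained by a smooth $v_0$ such that $f-\mathcal Pv_0$ is flat at the origin. Cutting off $f-\mathcal Pv_0$ in shrinking neighbourhoods gives elements of $F$ that have the same germ and tend to zero. By the open mapping theorem they have preimages $v_j\to0$ in $E$. The functions $v_0+v_j$ are solutions near the origin, and their values $(v,\partial_yv)(0,0)$ tend to the given one. \qed

\section{Appendix B: Proof of Lemma \ref{lem:gain}}

The argument is a version of paralinearisation with Alinhac's ``good unknown'' \cite{Al}, written out with mollifiers. Let $\rho$ and $a$ be non-integers with
$$
r-2\le\rho,\qquad \rho+1<a\le r,\qquad a<2\rho-2 .
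$$
We show that $\Psi\in C^\rho$ implies $\Psi\in C^{a-1}$. Since $r-2>3$, finitely many such steps lead from $C^{r-2}$ to $C^{r-1}$. We work in a smooth chart on $M$, on small balls.

Say that a family of smooth functions $F_\eps$, $0<\eps\le\eps_0$, has \emph{order} $b$ if $\|F_\eps\|_{C^k}\le C_k\eps^{b-k}$ for every integer $k\ge0$. Orders add under multiplication, and differentiation lowers the order by one. If $b>0$ is a non-integer, then $\int_0^{\eps_0}F_\eps\,\dd\eps/\eps\in C^b$. To see this, estimate an increment of size $d$ of a derivative of order $\lfloor b\rfloor$ by splitting the integral at $\eps=d$.

For $K=\omega$ or $K=L$, write $K^0=\Psi^*K$; this tensor is smooth. Let $\Psi_\eps$ and $K_\eps$ be mollifications at scale $\eps$, by a compactly supported smooth kernel whose moments of orders $1,\dots,\lceil r\rceil$ vanish. A dot denotes $\eps\,\partial_\eps$. Taylor's formula gives the following facts.
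\begin{itemize}
\item $\dot\Psi_\eps$ has order $\rho$, and $\dot K_\eps$ has order $r$.
\item $\|\Psi_\eps-\Psi\|_{C^k}\le C\eps^{\rho-k}$ for $k\le3$, and $\|K_\eps-K\|_{C^0}\le C\eps^r$.
\item $K_\eps$, $D\Psi_\eps$, $J_\eps=(D\Psi_\eps)^{-1}$ and $DJ_\eps$ have order $0$. In particular, pull-back by $\Psi_\eps$ preserves orders.
\end{itemize}
The family $E_\eps=\Psi_\eps^*K_\eps-K^0$ has order $0$ and is $O(\eps^{\rho-1})$ in $C^0$. By interpolation between $C^0$ and $C^l$ with $l$ large, it has order $b$ for every $b<\rho-1$.

\medskip
\emph{Step 1: linearisation.} Put
$$
Y_\eps=J_\eps\dot\Psi_\eps,\qquad Y=\int_0^{\eps_0}Y_\eps\,\frac{\dd\eps}{\eps}\in C^\rho .
$$
Differentiating $\Psi_\eps^*K_\eps$ gives $\dot E_\eps=\Lie_{Y_\eps}(K^0+E_\eps)+\Psi_\eps^*\dot K_\eps$. Therefore
$$
\Lie_YK^0=E_{\eps_0}-\int_0^{\eps_0}\bigl(\Lie_{Y_\eps}E_\eps+\Psi_\eps^*\dot K_\eps\bigr)\frac{\dd\eps}{\eps}.
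$$
The integrand has order $a$, because $a<2\rho-2$ and $a\le r$. So $\Lie_Y\omega^0$ and $\Lie_YL^0$ are of class $C^a$.

\medskip
\emph{Step 2: $Y\in C^{a-1}$.} A closed form of H\"older class $C^a$ has a local primitive of class $C^{a+1}$ \cite{CDK}. Apply this to $\Lie_Y\omega^0=\dd\bigl(\omega^0(Y,\cdot)\bigr)$. We get $Y=X+Y'$, where $Y'\in C^{a+1}$ and $\omega^0(X,\cdot)=\dd f$ with $f\in C^{\rho+1}$. Then $\Lie_XL^0\in C^a$.

The coordinates $x_i$ are polynomials in the traces of the powers of $L^0$, so $\partial f/\partial p_i=X(x_i)\in C^a$. Also,
$$
\dd\bigl((L^0)^*\dd f\bigr)=\omega^0\bigl((\Lie_XL^0)\,\cdot,\cdot\bigr)\in C^a .
$$
Restrict this to the $L^0$-invariant submanifold $p=0$. For $f_0(x)=f(x,0)$ we obtain $\dd(A_0^*\dd f_0)\in C^a$, and this form satisfies \eqref{eq:closed}. By Proposition \ref{prop:2}, $f_0\in C^a$. Integrating $\partial f/\partial p$ along the fibres gives $f\in C^a$. Hence $Y\in C^{a-1}$.

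\medskip
\emph{Step 3: from $Y$ to $\Psi$.} Let $k=\lfloor\rho\rfloor$, let $\partial^k$ be any partial derivative of order $k$, and put $J=(D\Psi)^{-1}\in C^2$. By the Leibniz rule,
$$
\partial^kY_\eps=J\,\partial^k\dot\Psi_\eps+(J_\eps-J)\,\partial^k\dot\Psi_\eps+(\text{a family of order }\rho-k+1).
$$
The $C^2$ norm of the middle term is $O(\eps^{2\rho-k-3})$, and $2\rho-k-3>0$. Since $\rho-k+1<2$, integration against $\dd\eps/\eps$ yields
$$
\partial^kY-J\bigl(\partial^k\Psi_{\eps_0}-\partial^k\Psi\bigr)\in C^{\rho-k+1}.
$$
Now $0<a-1-k\le\rho-k+1$, $\partial^kY\in C^{a-1-k}$ and $D\Psi\in C^2$. Hence $\partial^k\Psi\in C^{a-1-k}$, that is, $\Psi\in C^{a-1}$. \qed

\end{document}
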